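\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newdefinition{rem}{Remark}[section]
\newproof{pf}{Proof}
\newproof{pot}{Proof of Theorem~\ref{t.irr}}
\newproof{pol}{Proof of Lemma~\ref{l.test}}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\A}{{\mathfrak A}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the irreducibility criterion for the Koopman
representations of the group $\GL_0(2\infty,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The aim of this note is a short proof of Kosyak's irreducibility criterion
for the group $\GL_0(2\infty,\R)$, acting from the right on the space of $m$
infinite rows with a non-centered Gaussian product measure. The criterion says
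that the Koopman representation is irreducible exactly when the measure is
singular to all its nontrivial left translates by $\GL(m,\R)$. It was proved by
Kosyak for $m\le 2$ and by Kosyak and Moree for $m=3$, through an extensive
analysis of cases. We prove it for all $m$ at once. A Fourier transform shows
that the von Neumann algebra of the representation contains the functions of the
row space of the matrix. The zero-one law shows that, under the singularity
condition, the row space determines the matrix almost surely.
\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}

\subsection{Locally compact and infinite-dimensional groups}

The basic unitary representations of a locally compact group, namely the
regular, quasiregular and induced ones, are built from the Haar measure. An
infinite-dimensional group $G$ has no such measure. As a substitute one can take
a $G$-quasi-invariant measure on a completion of $G$ or of a homogeneous space.
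This approach is developed in Kosyak's book \cite{Kos18}. In contrast to the
locally compact case, even the regular representations obtained in this way can be
irreducible.

\subsection{Koopman representation and the Ismagilov conjecture}

Let $\alpha$ be a measurable automorphism of a probability space $(X,\mu)$, and
put $\mu^\alpha(\Delta)=\mu(\alpha^{-1}\Delta)$. We write $\sim$ for equivalence
and $\perp$ for singularity of measures. If $\mu^\alpha\sim\mu$, then
\begin{equation}\label{koop}
(\pi_\alpha f)(x)=\Big(\frac{d\mu^\alpha}{d\mu}(x)\Big)^{1/2}f(\alpha^{-1}x)
\end{equation}
is a unitary operator on $L^2(X,\mu)$, and
$\pi_{\alpha\beta}=\pi_\alpha\pi_\beta$ by the chain rule. So a group acting by
such automorphisms has a unitary representation, its {\it Koopman
representation}.

There are two evident sources of operators in the commutant: invariant functions,
and automorphisms that commute with the action and preserve the class of $\mu$.
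Ismagilov conjectured that a regular representation is irreducible when both
sources are trivial, and Kosyak extended the conjecture to Koopman
representations; see \cite[Conjectures 1.1 and 1.5]{Kos19}.

\subsection{Known results for the group $\GL_0(2\infty,\R)$}

For $\GL_0(2\infty,\R)$ acting on $m$ infinite rows, the corresponding criterion
is Theorem~2.1 of \cite{Kos19}. It is stated there for all $m$ and proved for
$m\le2$. Kosyak and Moree \cite{KM25} proved the case $m=3$. The statement also
appears in \cite[Theorem~7.8]{Kos23}, but we know of no published proof for
$m\ge4$.

The proofs in \cite{Kos19,KM25} first translate the singularity conditions into
the divergence of several families of series. They then approximate either the
coordinates or the corresponding derivations by combinations of the generators
of the representation. The choice depends on which series diverge, and the
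approximation rests on estimates of Gram determinants, see also \cite{Kos25}.
The proof below is the same for all $m$ and all admissible parameters of the
measure. It needs no generators, no Gram determinants and no classification of
the elements of $\GL(m,\R)$, and it uses no result of the papers just cited.

\section{Representations of the group $\GL_0(2\infty,\R)$}

\subsection{Finite-dimensional case}

The following observation motivates the proof. On real $m\times N$ matrices,
$N\geq m$, the left action of $\GL(m,\R)$ commutes with the right action of
$\GL(N,\R)$, and both preserve the class of a nondegenerate Gaussian measure.
Hence a multiplication operator can lie in the von Neumann algebra of the right
action only if it is left invariant, that is, only if it is a function of the row
space of the matrix. We shall see that for infinitely many columns the algebra
does contain these functions, and that there may be no other functions at all.

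\subsection{Infinite-dimensional case}

The group $G=\GL_0(2\infty,\R)=\varinjlim_n\GL(2n-1,\R)$ consists of the
invertible real $\Z\times\Z$ matrices that differ from the unit matrix $I$ in
finitely many entries. Fix $m\ge1$. Let $X=X_m$ be the space of real matrices
$x=(x_{kn})$, $1\le k\le m$, $n\in\Z$, with the product topology, and let
$x_n\in\R^m$ be the $n$th column of $x$. Given arbitrary $b_{kn}>0$ and
$a_{kn}\in\R$, put
$$
\mu=\mu^m_{(b,a)}=\bigotimes_{n\in\Z}\mu_n,\qquad
d\mu_n(x_n)=\prod_{k=1}^m\sqrt{b_{kn}/\pi}\;
e^{-b_{kn}(x_{kn}-a_{kn})^2}\,dx_{kn}.
$$
The groups $G$ and $\GL(m,\R)$ act on $X$ by the commuting maps
$R_tx=xt^{-1}$ and $L_sx=sx$. Each $R_t$ is an invertible linear change of finitely
many columns, so $\mu^{R_t}\sim\mu$. Thus $T_t=T^{R,\mu,m}_t:=\pi_{R_t}$, that is,
$$
(T_tf)(x)=\big(d\mu(xt)/d\mu(x)\big)^{1/2}f(xt),
$$
is a unitary representation of $G$ in $L^2(X,\mu)$. We denote by
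$\A=(T_t\mid t\in G)''$ its von Neumann algebra, and we identify a bounded function
with the operator of multiplication by it.

\begin{thm}\label{t.irr}
Let $m\ge1$. The representation $T^{R,\mu,m}$ of $\GL_0(2\infty,\R)$ is
irreducible if and only if $\mu^{L_s}\perp\mu$ for all
$s\in\GL(m,\R)\setminus\{e\}$.
\end{thm}

\begin{rem}
{\it The plan of the proof.} The sufficiency follows from three facts:

1) under the singularity condition, some set of full measure meets each left
orbit at most once (Lemma~\ref{l.section});

2) the algebra $\A$ contains the bounded functions of the left orbit
(Lemma~\ref{l.rows});

3) the measure $\mu$ is $G$-ergodic (Lemma~\ref{l.erg}).

\noindent
The first two give $L^\infty(X,\mu)\subset\A$, and then the third gives
irreducibility. We use only that the columns are independent and have
nondegenerate Gaussian laws. So the theorem also holds when the covariance
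matrices of the $\mu_n$ are not diagonal.
\end{rem}

\begin{rem}
{\it Sources of the ideas.} The scheme ``a maximal abelian subalgebra plus
ergodicity'' and the proof of necessity are those of \cite{Kos19}, where the
ergodicity is also noted. Diagonalizing an abelian unipotent subgroup by a partial
Fourier transform is a standard device, and fact 2) reflects the duality between
two general linear groups, cf.\ \cite{How89}. The separation of singular Gaussian
measures by quadratic expressions (Lemma~\ref{l.test}) goes back to the dichotomy
theorem of Feldman \cite{Fel58} and H\'ajek \cite{Haj58}. The weights in our proof
of it are those of the Abel--Dini theorem.

Fact 1) is a form of the {\it complete orthogonality} studied by Mauldin, Preiss
and von Weizs\"acker \cite{MPW83}. For general families of measures this is
stronger than pairwise singularity. Here we deduce it from the finite dimension of
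the space of quadratic polynomials in $s$. This step takes the place of Kosyak's
lemma on infinite parallelotopes \cite{Kos25}.
\end{rem}

\section{The proof of the irreducibility criterion}

\subsection{Classical facts}

We use Plancherel's theorem, the spectral theorem, the inner regularity of Borel
probability measures on Polish spaces, the equality
$L^\infty(X,\mu)'=L^\infty(X,\mu)$, and the following three results.

\smallskip
{\it Kakutani's theorem} \cite{Kak48}. Let $P_j\sim Q_j$ be probability measures
and $h_j=\int\sqrt{dP_j\,dQ_j}$. Then $\otimes_jP_j\sim\otimes_jQ_j$ if
$\prod_jh_j>0$, and $\otimes_jP_j\perp\otimes_jQ_j$ otherwise.

\smallskip
{\it Kolmogorov's zero-one law} \cite{Kal02}. Call a Borel set $Z\subset X$ a
{\it tail set} if membership in $Z$ is unaffected by changing finitely many
columns. A tail set has $\mu$-measure $0$ or $1$.

\smallskip
{\it Kolmogorov's convergence theorem} \cite{Kal02}. A series of independent
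centered random variables with summable variances converges almost surely.

\subsection{Simultaneous orthogonality of the left translates}

The Gaussian form of the measure enters through the next lemma. Its proof is
given in Section~\ref{s.test}.

\begin{lem}\label{l.test}
Let $\nu=\otimes_n\nu_n$ be a product of nondegenerate Gaussian measures on $\R^m$
with $\nu\perp\mu$. Then there are real polynomials $F_1,F_2,\dots$ of degree at
most two, each in finitely many entries of $x$, such that
$$
\Lambda=\{x\in X\mid \sup\nolimits_N|F_N(x)|<\infty\}
$$
is a tail set with $\mu(\Lambda)=1$ and $\nu(\Lambda)=0$.
\end{lem}

\begin{lem}\label{l.section}
Suppose that $\mu^{L_s}\perp\mu$ for all $s\in\GL(m,\R)\setminus\{e\}$. Then there
is a Borel set $\Omega\subset X$ with $\mu(\Omega)=1$ and
$s\Omega\cap\Omega=\emptyset$ for all $s\in\GL(m,\R)\setminus\{e\}$.
\end{lem}

\begin{pf}
Fix $s_0\in\GL(m,\R)\setminus\{e\}$, and take $F_N$ and $\Lambda$ from
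Lemma~\ref{l.test} for $\nu=\mu^{L_{s_0}}$. For every $x\in X$ the set
$$
S(x)=\{s\in{\rm Mat}(m,\R)\mid sx\in\Lambda\}
$$
is {\it closed}. Indeed, let $\theta(s)\in\R^d$ be the vector of all monomials of
degree at most two in the entries of $s$. With $x$ fixed, we have
$F_N(sx)=\langle\theta(s),q_N\rangle$ for some $q_N\in\R^d$. Hence $S(x)$ is the
preimage under $\theta$ of
$\{p\in\R^d\mid\sup_N|\langle p,q_N\rangle|<\infty\}$. The latter is a linear
subspace of $\R^d$, so it is closed.

For $r=1,2,\dots$ let $B_r\subset{\rm Mat}(m,\R)$ be the closed ball of radius
$1/r$ about $s_0$, and put
$$
Z_r=\{x\in X\mid S(x)\cap B_r\neq\emptyset\}.
$$
This set is the union over $l=1,2,\dots$ of the projections to $X$ of the closed
sets $\{(s,x)\in B_r\times X\mid\sup_N|F_N(sx)|\le l\}$. These projections are
closed because $B_r$ is compact, so $Z_r$ is Borel. It is a tail set because
$\Lambda$ is one and $s$ acts column by column.

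Since each $S(x)$ is closed, the sets $Z_r$ decrease to
$\{x\mid s_0x\in\Lambda\}$, whose $\mu$-measure is $\nu(\Lambda)=0$. So
$\mu(Z_r)<1$ for some $r$, and then $\mu(Z_r)=0$ by the zero-one law. The set
$\Omega(s_0)=\Lambda\setminus Z_r$ has full measure. If $x\in\Omega(s_0)$ and
$s\in B_r$, then $sx\notin\Lambda$. Thus
$s\Omega(s_0)\cap\Omega(s_0)=\emptyset$ for all $s$ in a neighbourhood of $s_0$.

Countably many of these neighbourhoods cover $\GL(m,\R)\setminus\{e\}$. Let
$\Omega$ be the intersection of the corresponding sets $\Omega(s_0)$.
\qed\end{pf}

\subsection{The action of unipotent elements}

For a finite set $J\subset\Z$ let $x_J$ be the matrix formed by the columns $x_n$,
$n\in J$. Write $x=(u,x')$, where $u=x_J$ and $x'$ consists of the other columns.
Then $d\mu=\rho(u)\,du\,d\mu'(x')$ with a density $\rho>0$. Let $K\subset\Z$ be a
finite set disjoint from $J$, so that $x_K$ is a part of $x'$. For
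$\tau\in\R^{K\times J}$ put
$t(\tau)=I+\sum_{k\in K,\,n\in J}\tau_{kn}E_{kn}\in G$, where $E_{kn}$ are the
matrix units. This element acts as a translation in $u$:
\begin{equation}\label{shift}
x\,t(\tau)=(u+x_K\tau,\,x').
\end{equation}

Let $g(x)=(x_1,\dots,x_m)$ be the square matrix formed by the columns
$1,\dots,m$. On the open set $X^\circ=\{x\mid\det g(x)\ne0\}$, which has full
measure, define the continuous map
$$
y:X^\circ\to X,\qquad y(x)=g(x)^{-1}x.
$$

\begin{lem}\label{l.rows}
For every Borel set $\Delta\subset X$ the indicator of $y^{-1}(\Delta)$ belongs to
$\A$.
\end{lem}

\begin{pf}
The sets $\Delta$ with this property form a $\sigma$-algebra. So it is enough to
show that $\A$ contains every bounded Borel function of a single column
$y_n=g(x)^{-1}x_n$. Put $K=\{1,\dots,m\}\cup\{n\}$, and choose a set $J$ of $m$
integers disjoint from $K$. Then $u$ is a square matrix. Let
$V:L^2(X,\mu)\to L^2(d\xi\otimes\mu')$ be multiplication by $\rho^{1/2}$ followed by
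the Fourier--Plancherel transform in $u$:
$$
(Vf)(\xi,x')=(2\pi)^{-m^2/2}\int e^{-i\,{\rm tr}(\xi^*u)}\rho(u)^{1/2}f(u,x')\,du,
\qquad \xi\in\R^{m\times J}.
$$
By (\ref{shift}), the operator $T_{t(\tau)}$ translates $\rho^{1/2}f$ by
$x_K\tau$ in the variable $u$. Therefore $VT_{t(\tau)}V^{-1}$ is multiplication by
$\exp(i\,{\rm tr}(\xi^*x_K\tau))$. As $\tau$ is arbitrary, the spectral theorem
shows that $V\A V^{-1}$ contains all bounded Borel functions of the matrix
$\xi^*x_K$. Both $\xi$ and $g(x)$ are invertible almost everywhere, and
$$
y_n=\big(\xi^*g(x)\big)^{-1}\big(\xi^*x_n\big)
$$
is a function of $\xi^*x_K$. So $\psi(y_n)\in V\A V^{-1}$ for every bounded Borel
$\psi$. Since $\psi(y_n)$ depends only on $x'$, conjugation by $V$ does not change
it. Hence $\psi(y_n)\in\A$.
\qed\end{pf}

\begin{lem}\label{l.erg}
Let $\varphi$ be a bounded Borel function on $X$ such that, for each $t\in G$,
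$\varphi(xt)=\varphi(x)$ almost everywhere. Then $\varphi$ is constant almost
everywhere.
\end{lem}

\begin{pf}
Given a finite set $J$, choose a set $K$ of $m$ integers disjoint from $J$. By
(\ref{shift}) and Fubini's theorem, for almost every $x'$ we have
$\varphi(u+x_K\tau,x')=\varphi(u,x')$ for Lebesgue almost all $(u,\tau)$. For
almost every $x'$ the square matrix $x_K$ is invertible, and then
$(u,\tau)\mapsto(u,u+x_K\tau)$ is a linear isomorphism. Hence $\varphi$ coincides
almost everywhere with a function of $x'$, so as a random variable it is
independent of $x_J$. This holds for all finite $J$. Thus $\varphi$ is independent
of $x$, hence of itself, and is constant.
\qed\end{pf}

\subsection{The proof of Theorem~\ref{t.irr}}

\begin{pot}
{\it Sufficiency.} Take $\Omega$ from Lemma~\ref{l.section}; we may assume that
$\Omega\subset X^\circ$. If $x,\tilde x\in\Omega$ and $y(x)=y(\tilde x)$, then
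$\tilde x=sx$ with $s=g(\tilde x)g(x)^{-1}$, so $s=e$. Thus $y$ is injective on
$\Omega$.

For a compact set $Q\subset\Omega$ the image $y(Q)$ is compact, and
$y^{-1}(y(Q))\cap\Omega=Q$. By Lemma~\ref{l.rows} the indicator of $Q$ belongs to
$\A$. By inner regularity, every Borel set is, up to a null set, an increasing
union of such sets $Q$. Hence $L^\infty(X,\mu)\subset\A$, and so
$$
\A'\subset L^\infty(X,\mu)'=L^\infty(X,\mu).
$$
A function $\varphi$ that commutes with $T_t$ satisfies $\varphi(xt)=\varphi(x)$
almost everywhere. By Lemma~\ref{l.erg} the commutant $\A'$ consists of scalars,
that is, the representation is irreducible.

{\it Necessity.} Suppose that $\mu^{L_s}\not\perp\mu$ for some $s\ne e$. By
Kakutani's theorem $\mu^{L_s}\sim\mu$. The unitary operator $\pi_{L_s}$ given by
(\ref{koop}) commutes with all $T_t$, because $L_s$ commutes with all $R_t$. Choose
an open ball $O\subset\R^m$ with $sO\cap O=\emptyset$, and let $f\neq0$ be the
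indicator of $\{x\mid x_0\in O\}$. Then $\pi_{L_s}f$ is orthogonal to $f$. So
$\pi_{L_s}$ is not a scalar, and the representation is reducible.
\qed\end{pot}

\subsection{The proof of Lemma~\ref{l.test}}\label{s.test}

\begin{pol}
In each column choose affine coordinates in which $\mu_n$ is standard Gaussian and
$\nu_n$ has a diagonal covariance matrix. List all these coordinates as
$z_1,z_2,\dots$. They are independent under both measures. The law of $z_j$ is
$N(0,1)$ under $\mu$, and it is $N(w_j,\lambda_j)$ under $\nu$, with some mean
$w_j$ and variance $\lambda_j>0$. The Hellinger integral of these two laws is
$$
h_j=\Big(1+\frac{(\lambda_j-1)^2}{4\lambda_j}\Big)^{-1/4}
\exp\Big(-\frac{w_j^2}{4(1+\lambda_j)}\Big).
$$
If $(w_j)$ and $(\lambda_j-1)$ were both in $l_2$, we would have $\prod_jh_j>0$,
and $\nu\sim\mu$ by Kakutani's theorem. Hence $(w_j)$ and
$(\beta_j):=(\lambda_j+w_j^2-1)$ are not both in $l_2$.

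If $(\beta_j)\notin l_2$, put $p_j=z_j^2-1$ and $v_j=\beta_j$. Then
$$
{\rm Var}_\nu\,p_j=2\lambda_j^2+4\lambda_jw_j^2\le2(1+\beta_j)^2\le4(1+v_j^2).
$$
If $(\beta_j)\in l_2$, put $p_j=z_j$ and $v_j=w_j$. Then
${\rm Var}_\nu\,p_j=\lambda_j\le1+\beta_j$ is bounded. In either case
$\sum_jv_j^2=\infty$ and, for some constant $C$,
$$
{\mathbb E}_\mu\,p_j=0,\quad {\rm Var}_\mu\,p_j\le2,\qquad
{\mathbb E}_\nu\,p_j=v_j,\quad {\rm Var}_\nu\,p_j\le C(1+v_j^2).
$$
Put $\sigma_j=1+v_1^2+\dots+v_j^2$, $\sigma_0=1$ and $c_j=v_j/\sigma_j$. Then
$$
0\le c_jv_j\le1,\qquad \sum_jc_j^2\le1,\qquad
M_N:=\sum_{j\le N}c_jv_j\to\infty.
$$
The second relation follows from $c_j^2\le\sigma_{j-1}^{-1}-\sigma_j^{-1}$. The
third holds because, for each fixed $L$, we have
$M_N-M_L\ge1-\sigma_L/\sigma_N\to1$ as $N\to\infty$.

Let $F_N=\sum_{j\le N}c_jp_j$. Each column enters only $m$ of the $p_j$, so
$\Lambda$ is a tail set. Under $\mu$ the sequence $F_N$ converges almost surely by
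Kolmogorov's convergence theorem, so $\mu(\Lambda)=1$. Under $\nu$ the variable
$F_N$ has mean $M_N$ and variance at most
$C\sum_{j\le N}(c_j^2+c_j^2v_j^2)\le C(1+M_N)$. By Chebyshev's inequality,
$$
\nu\{F_N\le M_N/2\}\le 4C(1+M_N)/M_N^2\to0.
$$
Thus $F_N\to\infty$ in $\nu$-probability, and $\nu(\Lambda)=0$.
\qed\end{pol}

\end{document}
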